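\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\numberwithin{equation}{section}

\title[A short proof of the overcrowding and hole estimates]
{A short proof of the overcrowding and hole estimates for random zeros
on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Shiffman, Zelditch and Zrebiec proved that the zero set of a Gaussian
holomorphic section of the $N$-th power of a positive line bundle, over a
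compact $m$-dimensional K\"ahler manifold, is overcrowded or undercrowded in
a given domain with probability at most $\exp(-CN^{m+1})$. We derive their
theorem from Jensen's inequality and one linear change of variables. The only
information needed about the Bergman kernel is its order of magnitude on the
diagonal.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the large deviations theorem of Shiffman,
Zelditch and Zrebiec \cite{SZZ} for zeros of random holomorphic sections. The
idea is to evaluate the section at a random configuration of points, whose
density is chosen to cancel the Jacobian of the evaluation map.

Let $(L,h)$ be a Hermitian holomorphic line bundle with positive curvature
$\Theta_h$ over a compact complex manifold $M$ of dimension $m$. Volumes are
measured with the K\"ahler form $\om=\frac i2\Theta_h$. We write $\ga_N$ for
the Gaussian measure on $H^0(M,L^N)$ determined by the $L^2$ inner product
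(see \S\ref{background}), and $Z_{s_N}$ for the zero divisor of a section
$s_N$. The main theorem is the following.

\begin{theo}[{\cite[Theorem 1.1]{SZZ}}]\label{volumes}
Suppose that $U\subset M$ is open and that $\partial U$ has measure zero. To
each $\de>0$ there corresponds $C_{\de,U}>0$ such that, for all large $N$,
$$\ga_N\left\{\left|\frac1N\vol_{2m-2}(Z_{s_N}\cap U)
-\frac m\pi\vol_{2m}(U)\right|>\de\right\}\le e^{-C_{\de,U}N^{m+1}}.$$
\end{theo}

When $m=1$, the theorem concerns the number of zeros in $U$. When $L$ is the
hyperplane bundle on $\CP^m$ with the Fubini--Study metric, $s_N$ is a
constant multiple of the Gaussian $\SU(m+1)$ polynomial $f_N$ of degree $N$,
and one may use the Euclidean volume $\vol^E$ instead.

\begin{cor}[{\cite[Corollary 1.3]{SZZ}}]\label{poly}
Let $U\subset\C^m$ be a bounded open set whose boundary has measure zero, and
put
$$v(U)=\frac1{(m-1)!}\int_U\frac i{2\pi}\ddbar\log(1+\|z\|^2)\wedge
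\Big(\frac i2\ddbar\|z\|^2\Big)^{m-1}.$$
To each $\de>0$ there corresponds $C_{\de,U}>0$ such that, for all large $N$,
$$\operatorname{Prob}\left\{\left|\frac1N\vol^E_{2m-2}(Z_{f_N}\cap U)-v(U)
\right|>\de\right\}\le e^{-C_{\de,U}N^{m+1}}.$$
\end{cor}

A hole is the extreme case of undercrowding.

\begin{theo}[{\cite[Theorem 1.4]{SZZ}}]\label{hole}
Every nonempty open set $U\subset M$ admits a constant $C_U>0$ with
$$\ga_N\{Z_{s_N}\cap U=\emptyset\}\le e^{-C_UN^{m+1}}
\qquad\text{for all large }N.$$
If some holomorphic section of $L$ has no zero on $\overline U$, then this
probability is at least $e^{-C'_UN^{m+1}}$ for some $C_U'>0$ and all $N\ge1$.
\end{theo}

We recall how estimates of this kind have been obtained. Offord's method, in
the form given by Sodin \cite{So}, uses the law of the random function at one
point at a time. In the present setting it yields the exponent $N$ instead of
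$N^{m+1}$. Sodin and Tsirelson \cite{ST} found the correct exponent for the
flat Gaussian entire function, and Zrebiec \cite{Zr} treated $\C^m$. They
first control the maximum modulus, and then pass to integrals of the logarithm
by discretizing the Poisson formula. The proof in \cite{SZZ} has the same two
stages. For the first, it uses off-diagonal Szeg\H o kernel asymptotics to
show that the values of $s_N$ on a lattice of mesh about $N^{-1/2}$ are almost
independent. The extensions by Drewitz, Liu and Marinescu \cite{DLM1,DLM2} to
noncompact manifolds and other distributions also go through local suprema. On
Riemann surfaces, finer results on the hole event have been derived from a
formula for the joint density of the zeros; see \cite{DGW,WX}.

The proof below bounds the integral of the logarithm directly. It needs no
off-diagonal asymptotics, no almost independence, no estimate of the maximum
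modulus, and no potential theory beyond the Poincar\'e--Lelong formula. It
also shows how the constant in the estimate for linear statistics
\cite[Theorem 1.5]{SZZ} depends on $\de$ and on the test form. For a smooth
$(m-1,m-1)$-form $\phi$, we put
$$\kappa(\phi)=\frac1\pi\sup_M\left|\frac{\ddbar\phi}{dV}\right|,
\qquad dV=\frac{\om^m}{m!}\,.$$

\begin{theo}\label{main}
There are positive constants $a,t_0,N_0$, depending only on $(M,L,h)$, with
the following property. If $\de>0$, $\kappa(\phi)>0$ and
$N\ge\max\{N_0,\,t_0\kappa(\phi)/\de\}$, then
$$\ga_N\left\{\left|\frac1N\int_{Z_{s_N}}\phi-\frac1\pi\int_M\om\wedge\phi
\right|>\de\right\}\le\exp\left(-\frac{a\de}{\kappa(\phi)}\,N^{m+1}\right).$$
If $\kappa(\phi)=0$ and $N\ge N_0$, the event has probability zero.
\end{theo}

As in \cite{SZZ}, Theorem \ref{volumes} is deduced from Theorem \ref{main},
and the latter from a tail bound for a logarithmic integral. The bound we
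prove is a quantitative form of \cite[Lemma 1.6]{SZZ}.

\begin{lem}\label{both}
There are positive constants $a,t_0,N_0$, depending only on $(M,L,h)$, such
that
$$\ga_N\left\{\int_M\Big|\log\big(N^{-m/2}|s_N|_{h^N}\big)\Big|\,dV\ge t
\right\}\le e^{-atN^m}\qquad\text{for }t\ge t_0,\ N\ge N_0.$$
\end{lem}

The lemma is Markov's inequality applied to an exponential moment estimate,
Theorem \ref{moment}. The proof of that estimate, which occupies
\S\ref{s-moment}, replaces \S3 and \S4.1 of \cite{SZZ}. The deductions in
\S\ref{s-completion} are routine and follow \cite[\S4.2]{SZZ}. We include them
to make the article self-contained.

The ingredients of \S\ref{s-moment} have precedents. Nishry \cite{Ni1,Ni2}
bounds hole probabilities by using the values at finitely many points as
coordinates, and in \cite{Ni2} he finds good points by averaging a squared
determinant. Buckley, Nishry, Peled and Sodin \cite{BNPS} bound the negative
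moments of a product of such values in terms of the covariance matrix. These
arguments, which are the closest to ours that we know, use points on a circle
and need a lower bound for a determinant. Here the determinant cancels, because
the points are drawn from the determinantal process of the Bergman kernel (see
\cite{HKPV,Be}). The resulting inequality is a complex version, with a
non-sharp constant, of the geometric Brascamp--Lieb inequality of Ball
\cite{Ba} in the continuous form due to Barthe \cite{Bar2}. Averaging with
squared determinants as weights also appears in Barthe's computation of the
Brascamp--Lieb constant \cite{Bar1}. We use none of these results. Our
contribution is the observation that an inequality of this type, in a crude
form that takes a few lines to prove, gives the estimates of \cite{SZZ}. We
have not found this observation in the literature.

We do not determine the best constants in Theorems \ref{volumes} and
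\ref{hole}. Also, the argument uses the finite dimensionality of $H^0(M,L^N)$,
so it does not cover the infinite dimensional ensembles of \cite{DLM2}.

\section{Background}\label{background}

Let $S_1,\dots,S_d$, where $d=d_N$, be a basis of $H^0(M,L^N)$ that is
orthonormal for the inner product $\int_Mh^N(s,s')\,dV$. The measure $\ga_N$
is defined by
$$s_N=\sum_{j=1}^dc_jS_j,\qquad d\ga_N=\pi^{-d}e^{-\|c\|^2}\,dc,$$
where $dc$ is Lebesgue measure on $\C^d$. It does not depend on the basis. We
write $\E_N$ for the expectation and $V$ for $\vol_{2m}(M)$.

We quote two standard facts. The first concerns the Bergman density
$B_N=\sum_j|S_j|^2_{h^N}$. By the theorem of Tian, Catlin and Zelditch
\cite{Ti,Ca,Ze}, $N^{-m}B_N\to\pi^{-m}$ uniformly on $M$. We need only the
consequence that, for some $A\ge1$ and $N_0$,
\begin{equation}\label{bergman}
B_N\le AN^m\quad(N\ge1),\qquad\qquad B_N\ge A^{-1}N^m\quad(N\ge N_0).
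\end{equation}
In particular, $d_N=\int_MB_N\,dV\le AVN^m$.

The second is the Poincar\'e--Lelong formula. If $s_N$ does not vanish
identically on any component of $M$, and $\phi$ is a smooth $(m-1,m-1)$-form,
then
\begin{equation}\label{PL}
\int_{Z_{s_N}}\phi-\frac N\pi\int_M\om\wedge\phi
=\frac i\pi\int_M\log|s_N|_{h^N}\,\ddbar\phi\,.
\end{equation}
For $N\ge N_0$ the bundle $L^N$ has no base points, so \eqref{PL} applies
almost surely. By Bertini's theorem $Z_{s_N}$ is then almost surely reduced,
so it does not matter whether multiplicities are counted.

We now normalize the sections. Fix $N\ge N_0$ and a Borel section $e_N$ of
$L^N$ of length one, obtained by patching local unit frames. Define functions
$u_j,\xi_c:M\to\C$ and a measure $\mu$ on $M$ by
$$S_j=\sqrt{B_N}\,u_j\,e_N,\qquad \xi_c=\sum_{j=1}^dc_ju_j,\qquad
d\mu=B_N\,dV.$$
Thus $|\xi_c|=|s_N|_{h^N}/\sqrt{B_N}$, and
\begin{equation}\label{iso}
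\sum_{j=1}^d|u_j|^2\equiv1,\qquad\int_Mu_j\bar u_k\,d\mu=\de_{jk}\,.
\end{equation}
It follows that
\begin{equation}\label{parseval}
\mu(M)=d,\qquad|\xi_c|\le\|c\|,\qquad\int_M|\xi_c|^2\,d\mu=\|c\|^2.
\end{equation}

\section{Exponential moments of the logarithmic integral}\label{s-moment}

Consider the random variable
$$Y(c)=\int_M\big|\log|\xi_c|\big|\,d\mu\ \in[0,+\infty].$$

\begin{theo}\label{moment}
For $N\ge N_0$, we have $\E_N\,e^{Y}\le e^{2d}$.
\end{theo}

\begin{proof}
For $x=(x_1,\dots,x_d)\in M^d$, put
$$D(x)=\big|\det\big(u_j(x_k)\big)_{j,k=1}^d\big|^2,\qquad
dP(x)=\frac1{d!}\,D(x)\,d\mu(x_1)\cdots d\mu(x_d).$$
Expand the determinant and its conjugate as sums over permutations, and
integrate in $x_2,\dots,x_d$. By \eqref{iso}, only pairs of equal permutations
contribute, and
$$\int_{M^{d-1}}D(x)\,d\mu(x_2)\cdots d\mu(x_d)
=(d-1)!\sum_{j=1}^d|u_j(x_1)|^2=(d-1)!\,.$$
Since $D$ is symmetric, $P$ is a probability measure under which each $x_k$
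has law $\mu/d$.

Let $g(w)=\big|\log|w|\big|-|w|^2$ for $w\in\C$, with $g(0)=+\infty$. For
fixed $c$, the function $g\circ\xi_c$ is bounded below, and \eqref{parseval}
gives
$$Y(c)-\|c\|^2=\int_Mg(\xi_c)\,d\mu
=\int_{M^d}\sum_{k=1}^dg\big(\xi_c(x_k)\big)\,dP(x).$$
Hence, by Jensen's inequality,
\begin{equation}\label{jensen}
e^{Y(c)}\,e^{-\|c\|^2}\le\frac1{d!}\int_{\{D>0\}}D(x)
\prod_{k=1}^de^{g(\xi_c(x_k))}\,d\mu^{\otimes d}(x).
\end{equation}

When $D(x)>0$, the complex linear map
$c\mapsto(\xi_c(x_1),\dots,\xi_c(x_d))$ is invertible, and its real Jacobian
is exactly $D(x)$. Therefore
\begin{equation}\label{change}
\frac1{\pi^d}\int_{\C^d}D(x)\prod_{k=1}^de^{g(\xi_c(x_k))}\,dc=K^d,
\qquad\text{where }K=\frac1\pi\int_\C e^{g(w)}\,dw.
\end{equation}
The constant $K$ satisfies
$$K\le\frac1\pi\int_\C\big(|w|+|w|^{-1}\big)e^{-|w|^2}\,dw
=\Gamma(\tfrac32)+\Gamma(\tfrac12)=\tfrac32\sqrt\pi<e.$$
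Now integrate \eqref{jensen} against $\pi^{-d}\,dc$. Tonelli's theorem,
\eqref{change} and $\mu(M)=d$ give
$$\E_N\,e^Y\le\frac{d^d}{d!}\,K^d\le e^{2d}.\qedhere$$
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Lemma \ref{both}}

Let $N_0$ be as in \eqref{bergman}, and set $a=1/(4A)$ and $t_0=8A^2V$. Denote
the integral in the lemma by $I_N$. For $N\ge N_0$, the bounds \eqref{bergman}
give $|\log(N^{-m}B_N)|\le\log A$ and $dV\le AN^{-m}\,d\mu$. Hence
$$I_N\le AN^{-m}\,Y+\tfrac12V\log A.$$
Let $t\ge t_0$. Since $t\ge V\log A$, the inequality $I_N\ge t$ implies
$Y\ge tN^m/(2A)$. By Markov's inequality, Theorem \ref{moment} and
$d_N\le AVN^m$,
$$\ga_N\{I_N\ge t\}\le\exp\left(2AVN^m-\frac{tN^m}{2A}\right)
\le\exp\left(-\frac{tN^m}{4A}\right).$$
This proves the lemma.\qed

\subsection{Completion of the proofs}\label{s-completion}

\subsubsection{Proof of Theorem \ref{main}}

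Because $\int_M\ddbar\phi=0$, we may replace $|s_N|_{h^N}$ by
$N^{-m/2}|s_N|_{h^N}$ in \eqref{PL}. Thus, almost surely,
$$\left|\int_{Z_{s_N}}\phi-\frac N\pi\int_M\om\wedge\phi\right|
\le\kappa(\phi)\,I_N.$$
If $\kappa(\phi)=0$, the left side vanishes. Otherwise, apply Lemma \ref{both}
with $t=\de N/\kappa(\phi)$.\qed

\subsubsection{Proof of Theorem \ref{volumes} and Corollary \ref{poly}}

For the theorem, let $W=M$ and $\eta=\om$. For the corollary, let
$W=\C^m\subset\CP^m$ and $\eta=\frac i2\ddbar\|z\|^2$. In both cases, put
$$\beta=\frac{\eta^{m-1}}{(m-1)!}\,,\qquad\nu=\frac1\pi\,\om\wedge\beta.$$
The form $\beta$ induces the relevant volume measure on $Z_{s_N}\cap W$. The
form $\nu$ is a smooth positive measure on $W$, and $\nu(U)$ equals
$\frac m\pi\vol_{2m}(U)$ in the first case and $v(U)$ in the second.

Since $\nu(\partial U)=0$, there are smooth functions $\psi_1,\psi_2$ with
compact support in $W$ such that
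$$\psi_1\le\chi_U\le\psi_2,\qquad\int_W(\psi_2-\psi_1)\,d\nu\le\frac\de2\,.$$
Apply Theorem \ref{main} to $\psi_1\beta$ and $\psi_2\beta$, with $\de/2$ in
place of $\de$. We obtain $C>0$ such that, for large $N$ and outside a set of
probability at most $2e^{-CN^{m+1}}$,
$$\nu(U)-\de\le\frac1N\int_{Z_{s_N}}\psi_1\beta
\le\frac1N\int_{Z_{s_N}\cap U}\beta
\le\frac1N\int_{Z_{s_N}}\psi_2\beta\le\nu(U)+\de.$$
Both statements follow, with $C_{\de,U}=C/2$.\qed

\subsubsection{Proof of Theorem \ref{hole}}

For the upper bound, apply Theorem \ref{volumes} to a small coordinate ball
$U'\subset U$, with $\de=\frac m{2\pi}\vol_{2m}(U')$.

For the lower bound, let $\sigma\in H^0(M,L)$ have no zero on $\overline U$.
Choose the orthonormal basis so that
$S_1=\sigma^{\otimes N}/\|\sigma^{\otimes N}\|_{L^2}$. We have
$\|\sigma^{\otimes N}\|_{L^2}\le V^{1/2}\sup_M|\sigma|_h^N$, and
$\sum_j|S_j|_{h^N}\le\sqrt{d_NB_N}\le AV^{1/2}N^m$. So there is $b>0$ such
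that, for every $N\ge1$,
$$|S_1|_{h^N}\ge e^{-bN}\ \text{ on }\overline U,\qquad
\sum_{j\ge2}|S_j|_{h^N}\le e^{bN}\ \text{ on }M.$$
If $|c_1|>1$ and $|c_j|\le e^{-2bN}$ for all $j\ge2$, then $s_N$ has no zero
in $U$. Since $1-e^{-y}\ge y/2$ for $0\le y\le1$, this event has probability
at least
$$e^{-1}\left(\tfrac12e^{-4bN}\right)^{d_N}\ge e^{-C_U'N^{m+1}},$$
where $C'_U=1+AV(4b+\log2)$.\qed

\end{document}
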